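\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\an}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}\,}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Symmetries of the Courant-Nijenhuis equations}
\author{Claude}
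\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the two bracket equations defining a Courant 1-derivation have permutation symmetries once they are paired with a third section. This gives a short proof of the theorem of Bursztyn, Drummond and Netto on lagrangian splittings of Courant 1-derivations, in which no bracket between the two summands is computed. The same argument yields their description of holomorphic Courant algebroids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear (1,1)-tensor fields on a vector bundle are described by first-order operators called 1-derivations \cite{BD,Dru}, of which connections and Dolbeault operators are examples. In \cite{CN}, Bursztyn, Drummond and Netto express the compatibility of a 1-derivation with a Courant algebroid $E$ by four equations. Two of them, (CN1) and (CN2), concern the anchor, and the other two, (CN3) and (CN4), concern the bracket. They prove two theorems about this notion:
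\begin{itemize}
\item[(a)] holomorphic Courant algebroids are the same as real Courant algebroids with a compatible Dolbeault 1-derivation \cite[Thm.~5.3]{CN};
\item[(b)] for a 1-derivation preserving a lagrangian splitting $E=A\oplus A^*$, compatibility with $E$ is equivalent to compatibility with the structures induced on $A$ and on $A^*$ \cite[Thm.~6.1]{CN}.
\end{itemize}
The second result identifies the Drinfeld doubles of the Lie-Nijenhuis bialgebroids of \cite{Dru}.

The work in (b) lies in the mixed case, where (CN3) and (CN4) are evaluated on one section of $A$ and one of $A^*$. In \cite{CN} this case is handled by expanding the bracket of the double in the Cartan calculi of $A$ and $A^*$. The four resulting identities are then matched with a dual form of the compatibility equations on $A$ and $A^*$, which has to be established first \cite[Prop.~2.9]{CN}.

In this paper we show that the mixed case need not be examined. Pair the failures of (CN3) and (CN4) with a third section, obtaining trilinear expressions $P$ and $Q$. Under the anchor equations, $P$ is symmetric in its last two arguments and has zero cyclic sum, and $Q$ is alternating when $P=0$. Among three sections, each taken from $A$ or from $A^*$, two come from the same summand, and the symmetries move these two to the front. This reduces (b) to the unmixed case, which is read off from the definitions. The symmetries also make $P$, and then $Q$, tensorial, which is the main point of (a).

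We fix conventions on 1-derivations in \S\,\ref{sec:1der}. The symmetries are proved in \S\,\ref{sec:sym} (Lemma~\ref{lem:sym}) and turned into a criterion for compatibility (Prop.~\ref{prop:crit}). We apply the criterion to (a) in \S\,\ref{sec:hol} (Theorem~\ref{thm:hol}) and to (b) in \S\,\ref{sec:double} (Theorem~\ref{thm:split}); these two sections are independent. No result of \cite{CN} is used. Two known auxiliary facts, which are respectively quoted and outlined there, are proved here for completeness (Lemma~\ref{lem:nij} and Prop.~\ref{prop:real}).

\begin{rmk}
The definitions and both theorems are those of \cite{CN}, whose proofs are the only earlier ones we know. Our contribution is Lemma~\ref{lem:sym} and its use. For (a) we keep the strategy of \cite{CN}, which is to test tensorial equations on holomorphic sections, and only replace the Leibniz computations that establish tensoriality. A related description of holomorphic Courant algebroids, by matched pairs, is due to Gr\"utzmann and Sti\'enon \cite{GS}. Deducing tensoriality from skew-symmetry is a classical device, used for the integrability tensor of a lagrangian subbundle \cite{Cou} and for the Jacobiator of a pre-Courant algebroid \cite{Arm,LSX}. Sorting triples of sections by type parallels Roytenberg's decomposition of the cubic hamiltonian of a split Courant algebroid \cite{Roy}.
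\hfill$\diamond$
\end{rmk}

\section{1-Derivations and duality}\label{sec:1der}

The notions recalled in this section come from \cite{BD,Dru,CN}.

\subsection{Definitions}
A \emph{1-derivation} $\calD=(D,l,r)$ on a real vector bundle $E\to M$ consists of endomorphisms $l$ of $E$ and $r$ of $TM$, and an $\R$-linear map $D:\Gamma(E)\to\Omega^1(M,E)$ such that
\begin{equation}\label{eq:leib}
D_X(fa)=fD_Xa+(\Lie_Xf)\,la-(\Lie_{rX}f)\,a
\end{equation}
for $X\in\mathfrak X(M)$, $f\in C^\infty(M)$ and $a\in\Gamma(E)$. A subbundle is \emph{invariant} if its sections are preserved by $l$ and by every $D_X$.

Write $[X,Y]_r=[rX,Y]+[X,rY]-r[X,Y]$ and $\N_r(X,Y)=[rX,rY]-r[X,Y]_r$. We call $\calD$ \emph{Nijenhuis} if $\N_r=0$ and the operators
\[
m_X=D_Xl-lD_X,\qquad R_{X,Y}=[D_X,D_Y]-lD_{[X,Y]}+D_{[X,Y]_r}
\]
vanish. We call it \emph{Dolbeault} if, in addition, $r^2=-\id$, $l^2=-\id$, and the operators $J_X=D_{rX}+lD_X$ vanish.

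\subsection{Symmetric 1-derivations}
The \emph{dual} of $\calD$ is the 1-derivation $\calD^*=(D^*,l^*,r)$ on $E^*$ defined by
\begin{equation}\label{eq:dual}
\<D_X^*\mu,a\>=\Lie_X\<\mu,la\>-\Lie_{rX}\<\mu,a\>-\<\mu,D_Xa\>.
\end{equation}
Suppose that $E$ is pseudo-euclidean, so that $E\cong E^*$. Then $\calD$ is \emph{symmetric} if $\calD=\calD^*$. In terms of the 1-forms
\[
C(a,b)=\<D_{(\cdot)}a,b\>\in\Omega^1(M),
\]
this means that $l=l^*$ and
\begin{equation}\label{eq:S}
C(a,b)+C(b,a)=d\<la,b\>-r^*d\<a,b\>.
\end{equation}

The next lemma restates the fact that duality preserves the Nijenhuis and Dolbeault conditions \cite{Dru}. It is needed only for the last assertion of Theorem~\ref{thm:split}.

\begin{lem}\label{lem:nij}
Let $\calD$ be symmetric, and let $E=A\oplus B$ with $A$ and $B$ invariant and lagrangian. Then $\calD$ is Nijenhuis (resp.\ Dolbeault) if and only if its restriction to $A$ is.
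\end{lem}

\begin{proof}
The conditions pass to invariant subbundles, so we only prove the converse. The operators $m_X$, $R_{X,Y}$, $l^2+\id$ and $J_X$ preserve $\Gamma(B)$, and $B\cong A^*$. Hence any of them that is self-adjoint or skew-adjoint and vanishes on $\Gamma(A)$ is zero.

Comparing \eqref{eq:S} for the pairs $(la,b)$ and $(a,lb)$ shows that $m_X$ is self-adjoint. So $m_X=0$. Now fix $a,b\in\Gamma(E)$, and put $g_k=\<l^ka,b\>$ and $T^+=\<Ta,b\>+\<a,Tb\>$ for an operator $T$. Since $l$ commutes with $D_X$, equation \eqref{eq:S} gives
\[
(l^kD_X)^+=\Lie_Xg_{k+1}-\Lie_{rX}g_k.
\]
Applying this identity twice and skew-symmetrizing in $X,Y$ gives
\[
[D_X,D_Y]^+=\Lie_{[X,Y]}g_2-\Lie_{[rX,Y]+[X,rY]}g_1+\Lie_{[rX,rY]}g_0.
\]
Therefore $R_{X,Y}^+=\Lie_{\N_r(X,Y)}g_0=0$, and so $R_{X,Y}=0$. In the Dolbeault case, the self-adjoint operator $l^2+\id$ vanishes. Then $J_X^+=\Lie_Xg_2-\Lie_{r^2X}g_0=0$, and so $J_X=0$.
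\end{proof}

\section{Symmetries of the compatibility equations}\label{sec:sym}

\subsection{Courant 1-derivations}
Let $E\to M$ be a pseudo-euclidean vector bundle with a bundle map $\an:E\to TM$. For $a\in\Gamma(E)$ and $f\in C^\infty(M)$ we abbreviate
\[
\Lie_a=\Lie_{\an(a)},\qquad i_a=i_{\an(a)},\qquad d_Ef=\an^*df\in\Gamma(E),
\]
so that $\<d_Ef,a\>=\Lie_af$. An $\R$-bilinear bracket on $\Gamma(E)$ makes $E$ a \emph{Courant algebroid} \cite{LWX,Roy} if
\begin{align}
\tag{C1}&\Cour{a,\Cour{b,c}}=\Cour{\Cour{a,b},c}+\Cour{b,\Cour{a,c}},\\
\tag{C2}&\an\Cour{a,b}=[\an(a),\an(b)],\\
\tag{C3}&\Cour{a,fb}=f\Cour{a,b}+(\Lie_af)\,b,\\
\tag{C4}&\Cour{a,b}+\Cour{b,a}=d_E\<a,b\>,\\
\tag{C5}&\Lie_a\<b,c\>=\<\Cour{a,b},c\>+\<b,\Cour{a,c}\>.
\end{align}

\begin{defn}[\cite{CN}]
A symmetric 1-derivation $\calD$ on a Courant algebroid $E$ is a \emph{Courant 1-derivation} if, for all $a,b\in\Gamma(E)$ and $X\in\mathfrak X(M)$,
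\begin{align}
\tag{CN1}\an\circ l&=r\circ\an,\\
\tag{CN2}\an(D_Xa)&=(\Lie_ar)(X),\\
\tag{CN3}l\Cour{a,b}&=\Cour{a,lb}-D_{\an(b)}a-\an^*C(a,b),\\
\tag{CN4}D_X\Cour{a,b}&=\Cour{a,D_Xb}-\Cour{b,D_Xa}+D_{[\an(b),X]}a-D_{[\an(a),X]}b\\
\notag&\qquad-\an^*(i_X\,dC(a,b)).
\end{align}
If $\calD$ is also Nijenhuis, $(E,\calD)$ is a \emph{Courant-Nijenhuis algebroid}.
\end{defn}

\subsection{The two defects}
Let $\calD$ be a symmetric 1-derivation on a Courant algebroid $E$. In each of (CN3) and (CN4), subtract the right-hand side from the left-hand side and pair with $c\in\Gamma(E)$. Call the results $P(a,b,c)$ and $i_XQ(a,b,c)$. By construction, both are $C^\infty(M)$-linear in $c$. Axiom (C5) gives
\begin{align*}
\<\Cour{a,lb},c\>&=\Lie_a\<lb,c\>-\<\Cour{a,c},lb\>,\\
\<\Cour{a,D_Xb}-D_{[\an(a),X]}b,\,c\>&=i_X\big(\Lie_aC(b,c)-C(b,\Cour{a,c})\big).
\end{align*}
Using the second identity as it stands and with $a,b$ exchanged, we obtain
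\begin{align}
\label{eq:P}P(a,b,c)&=\<\Cour{a,b},lc\>+\<\Cour{a,c},lb\>-\Lie_a\<lb,c\>+i_bC(a,c)+i_cC(a,b),\\
\label{eq:Q}Q(a,b,c)&=C(\Cour{a,b},c)+C(b,\Cour{a,c})-C(a,\Cour{b,c})\\
\notag&\qquad-\Lie_aC(b,c)+\Lie_bC(a,c)-i_c\,dC(a,b).
\end{align}
Formula \eqref{eq:P} shows that $P(a,b,c)=P(a,c,b)$. The remaining symmetries are found by repeating an argument.

\begin{lem}\label{lem:sym}
If \textup{(CN1)} and \textup{(CN2)} hold, then for all $a,b,c\in\Gamma(E)$,
\[
P(b,b,b)=0,\qquad Q(b,b,c)=0,\qquad Q(a,b,b)=\tfrac12\,dP(a,b,b).
\]
\end{lem}

\begin{proof}
Put $f=\frac12\<b,b\>$, $s=\frac12\<lb,b\>$ and $\theta=r^*df$. By (C4), (C5) and \eqref{eq:S},
\[
\Cour{b,b}=d_Ef,\qquad \<\Cour{a,b},b\>=\Lie_af,\qquad C(b,b)=ds-\theta.
\]
Evaluating $df$ on (CN1) and (CN2) gives, for every section $a$,
\begin{equation}\label{eq:anchor}
\<d_Ef,la\>=i_a\theta,\qquad C(a,d_Ef)=(\Lie_ar)^*df=\Lie_a\theta-r^*d\Lie_af.
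\end{equation}

By \eqref{eq:P},
\begin{equation}\label{eq:Pdiag}
\tfrac12P(a,b,b)=\<\Cour{a,b},lb\>-\Lie_as+i_bC(a,b).
\end{equation}
For $a=b$ this equals $i_b\theta-\Lie_bs+i_b(ds-\theta)=0$, which is the first identity.

For the second, four terms of \eqref{eq:Q} cancel in pairs, leaving $Q(b,b,c)=C(d_Ef,c)+i_c\,d\theta$. This vanishes because, by \eqref{eq:S} and \eqref{eq:anchor},
\[
C(d_Ef,c)=d\,i_c\theta-r^*d\Lie_cf-C(c,d_Ef)=d\,i_c\theta-\Lie_c\theta=-i_c\,d\theta.
\]

For the third, the terms of $Q(a,b,b)$ are
\begin{align*}
C(\Cour{a,b},b)+C(b,\Cour{a,b})&=d\<\Cour{a,b},lb\>-r^*d\Lie_af,\\
-C(a,\Cour{b,b})&=-\Lie_a\theta+r^*d\Lie_af,\\
-\Lie_aC(b,b)&=-d\Lie_as+\Lie_a\theta,\\
\Lie_bC(a,b)-i_b\,dC(a,b)&=d\,i_bC(a,b).
\end{align*}
Their sum is the differential of \eqref{eq:Pdiag}.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\calD$ be a symmetric 1-derivation on a Courant algebroid $E$ satisfying \textup{(CN1)} and \textup{(CN2)}. Let $\calS_1,\calS_2\subseteq\Gamma(E)$ be sets of sections that together span every fibre. If \textup{(CN3)} and \textup{(CN4)} hold for $a,b\in\calS_1$ and for $a,b\in\calS_2$, then $\calD$ is a Courant 1-derivation.
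\end{prop}

\begin{proof}
Since $P$ is symmetric in its last two arguments, polarizing $P(b,b,b)=0$ gives
\[
P(a,b,c)=P(a,c,b),\qquad P(c,a,b)=-P(a,b,c)-P(b,a,c).
\]
As $P$ is $C^\infty(M)$-linear in its third argument, these identities make it so in the second and then in the first. It therefore suffices to evaluate $P$ on triples from $\calS_1\cup\calS_2$. Two members of such a triple, say $a$ and $b$, belong to the same $\calS_j$; let $c$ be the third. By hypothesis $P(a,b,c)=P(b,a,c)=0$, and the identities above give the other four orderings. Hence $P=0$.

By Lemma~\ref{lem:sym}, $Q$ is now alternating. Being $C^\infty(M)$-linear in one argument, it is a tensor. Any triple from $\calS_1\cup\calS_2$ can be reordered to begin with two members of the same $\calS_j$, so $Q=0$.
\end{proof}

\section{The holomorphic case}\label{sec:hol}

Let $\mathcal E$ be a holomorphic vector bundle over a complex manifold $(M,r)$. Denote by $E$ the underlying real bundle and by $l$ multiplication by $\mathbf i$. The Dolbeault 1-derivation of $\mathcal E$ is $\calD=(D,l,r)$ with $D_X=l\circ\overline\partial_{X+\ii rX}$, see \cite{BD,Dru}. A local section $a$ is holomorphic exactly when $Da=0$.

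A \emph{holomorphic Courant algebroid} structure on $\mathcal E$ consists of a holomorphic nondegenerate symmetric pairing $\<\cdot,\cdot\>_\hol$, a holomorphic bundle map $\pp:\mathcal E\to T^{1,0}M$, and a $\C$-bilinear bracket on the sheaf of holomorphic sections. These must satisfy (C1)--(C5) for holomorphic sections and functions.

\subsection{The underlying real structure}
Fibrewise, the formulas
\begin{equation}\label{eq:dict}
\pp=\tfrac12(\an-\ii r\circ\an),\qquad \<a,b\>_\hol=\<a,b\>-\ii\<a,lb\>
\end{equation}
match complex-linear anchors with real anchors satisfying (CN1), and complex-bilinear symmetric pairings with real ones for which $l=l^*$. For a holomorphic function $h$ we have $\Lie_ah=\Lie_{\pp(a)}h$, and consequently
\begin{equation}\label{eq:holfun}
\pp^*dh=d_E(\Re h).
\end{equation}
Recall also that $Y\mapsto\frac12(Y-\ii rY)$ is a Lie algebra isomorphism from the real vector fields with $\Lie_Yr=0$ onto the holomorphic vector fields.

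\begin{lem}\label{lem:dict}
Under \eqref{eq:dict}, $\pp$ is holomorphic if and only if \textup{(CN2)} holds, and $\<\cdot,\cdot\>_\hol$ is holomorphic if and only if $\calD$ is symmetric.
\end{lem}

\begin{proof}
By \eqref{eq:leib} and (CN1), the two sides of (CN2) obey the same Leibniz rule in $a$. The two sides of \eqref{eq:S} obey the same Leibniz rule in $a$ and in $b$. So both equations can be tested on local holomorphic sections. There (CN2) reads $\Lie_ar=0$, and \eqref{eq:S} reads $d\Im h+r^*d\Re h=0$ for $h=\<a,b\>_\hol$, which is the Cauchy-Riemann equation.
\end{proof}

The following construction is known, see \cite[Prop.~5.2]{CN} and its complex version in \cite{GS}. We check the Jacobi identity by the argument of \cite{Arm,LSX}.

\begin{prop}\label{prop:real}
The bracket of a holomorphic Courant algebroid $\mathcal E$ extends uniquely to a real Courant algebroid bracket on $E$, with anchor and pairing determined by \eqref{eq:dict}.
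\end{prop}

\begin{proof}
We may assume $E\neq0$. Take a local holomorphic frame $e_1,\dots,e_n$ and put $e_{n+j}=le_j$. For $a=a^je_j$ and $b=b^ke_k$ with real coefficients (summing up to $2n$), axioms (C3) and (C4) force
\begin{equation}\label{eq:frame}
\Cour{a,b}=a^jb^k\Cour{e_j,e_k}+(\Lie_ab^k-\Lie_ba^k)\,e_k+\<e_j,b\>\,d_Ea^j.
\end{equation}
This proves uniqueness, so existence is a local question. Define the bracket by \eqref{eq:frame}. For $a=he_j$ and $b=h'e_k$, with $h,h'$ holomorphic and $j,k\le n$, it gives
\[
hh'\Cour{e_j,e_k}+(\Lie_ah')\,e_k-(\Lie_bh)\,e_j+\<e_j,b\>_\hol\,\pp^*dh,
\]
as the holomorphic bracket does. Thus it extends that bracket, and (C1), (C2), (C4), (C5) hold on holomorphic sections.

Axiom (C3) is clear from \eqref{eq:frame}. With $g_{jk}=\<e_j,e_k\>$, we also find
\begin{align*}
\Cour{b,b}&=\tfrac12b^jb^k\,d_Eg_{jk}+g_{jk}b^k\,d_Eb^j=\tfrac12d_E\<b,b\>,\\
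\<\Cour{a,b},b\>&=\tfrac12b^jb^k\,\Lie_ag_{jk}+g_{jk}b^k\,\Lie_ab^j=\tfrac12\Lie_a\<b,b\>,
\end{align*}
which are (C4) and (C5). For holomorphic $a,b$, (C2) and (C4) give $\an(d_E\<a,b\>)=0$. The differentials $d\<a,b\>$ span $T^*M$, so $\an\circ\an^*=0$. The defect of (C2) is therefore skew-symmetric. It is $C^\infty$-linear in $b$ by (C3), and it vanishes on the frame, so it is zero.

Finally, (C2) and (C5) give $\Cour{a,d_Ef}=d_E\Lie_af$, and then (C4) gives $\Cour{d_Ef,a}=0$. Hence the defect of (C1) satisfies
\[
\mathrm{Jac}(b,b,c)=-\Cour{\Cour{b,b},c}=0,\qquad
\mathrm{Jac}(a,b,b)=\Cour{a,\Cour{b,b}}-d_E\<\Cour{a,b},b\>=0.
\]
It is thus alternating, and it is $C^\infty$-linear in its last argument by (C2) and (C3). Since it vanishes on the frame, it is zero.
\end{proof}

\subsection{The equivalence}

\begin{thm}[{\cite[Thm.~5.3]{CN}}]\label{thm:hol}
Let $\calD$ be the Dolbeault 1-derivation of $\mathcal E$.
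\begin{itemize}
\item[(a)] For every holomorphic Courant algebroid structure on $\mathcal E$, the real Courant algebroid of Prop.~\ref{prop:real} has $\calD$ as a Courant 1-derivation. In particular, $(E,\calD)$ is Courant-Nijenhuis.
\item[(b)] If $E$ is a real Courant algebroid with $\calD$ as a Courant 1-derivation, then its bracket preserves holomorphic sections. Together with \eqref{eq:dict}, it makes $\mathcal E$ a holomorphic Courant algebroid.
\end{itemize}
These two constructions are mutually inverse.
\end{thm}

\begin{proof}
For local holomorphic sections $a,b$ we have $Da=Db=0$ and $C(a,b)=0$, so (CN3) and (CN4) reduce to
\begin{equation}\label{eq:holred}
l\Cour{a,b}=\Cour{a,lb},\qquad D\Cour{a,b}=0.
\end{equation}

(a) By \eqref{eq:dict} and Lemma~\ref{lem:dict}, $\calD$ is symmetric and satisfies (CN1) and (CN2). Equations \eqref{eq:holred} hold because the real bracket extends the holomorphic one. Now apply Prop.~\ref{prop:crit} over each open set carrying a holomorphic frame, taking for $\calS_1=\calS_2$ the holomorphic sections.

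(b) By Lemma~\ref{lem:dict}, $\pp$ and $\<\cdot,\cdot\>_\hol$ are holomorphic. By \eqref{eq:holred}, the bracket preserves holomorphic sections and is $\C$-linear in its second argument. The holomorphic axioms (C1) and (C2) follow from the real ones. So does (C3), on writing $hb=(\Re h)\,b+(\Im h)\,lb$. Axiom (C4) follows from \eqref{eq:holfun}, and it implies $\C$-linearity in the first argument. The two sides of (C5) are $\C$-linear in $c$ and have equal real parts, so they agree.

The last assertion follows from the uniqueness in Prop.~\ref{prop:real}.
\end{proof}

\section{Lagrangian splittings}\label{sec:double}

\subsection{The structures on the summands}
Let $E$ be a Courant algebroid split into two lagrangian subbundles. Using the pairing, we write the splitting as $E=A\oplus A^*$. Put $\rho=\an|_A$, and decompose the bracket of $a,b\in\Gamma(A)$ as
\begin{equation}\label{eq:unmixed}
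\Cour{a,b}=[a,b]+\varphi(a,b,\cdot)\ \in\ \Gamma(A)\oplus\Gamma(A^*).
\end{equation}
By (C3)--(C5), we have $\varphi\in\Gamma(\wedge^3A^*)$, and $[\cdot,\cdot]$ is skew-symmetric and satisfies the Leibniz rule with anchor $\rho$. That is, $A$ is a \emph{pre-Lie algebroid}. In the same way $A^*$ is a pre-Lie algebroid, equipped with $\chi\in\Gamma(\wedge^3A)$.

A 1-derivation $\calD=(D,l,r)$ on $A$ is \emph{compatible} with the pre-Lie algebroid structure \cite{BD,CN} if
\begin{align}
\tag{IM1}\rho\circ l&=r\circ\rho,\\
\tag{IM2}\rho(D_Xa)&=(\Lie_{\rho(a)}r)(X),\\
\tag{IM3}l[a,b]&=[a,lb]-D_{\rho(b)}a,\\
\tag{IM4}D_X[a,b]&=[a,D_Xb]+[D_Xa,b]+D_{[\rho(b),X]}a-D_{[\rho(a),X]}b.
\end{align}
As in \cite{CN}, we write $\varphi\in\Gamma_l(\wedge^3A^*)$ when $\varphi(la,b,c)=\varphi(a,lb,c)$ for all $a,b,c$, and we set
\begin{align*}
(D_X^*\varphi)(a,b,c)&=\Lie_X\big(\varphi(la,b,c)\big)-\Lie_{rX}\big(\varphi(a,b,c)\big)\\
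&\qquad-\varphi(D_Xa,b,c)-\varphi(a,D_Xb,c)-\varphi(a,b,D_Xc).
\end{align*}
Exchanging $(A,\calD)$ with $(A^*,\calD^*)$ defines $\Gamma_{l^*}(\wedge^3A)$ and $D\chi$.

\subsection{Doubles of 1-derivations}
By \eqref{eq:dual} and \eqref{eq:S}, the symmetric 1-derivations on $E$ that leave $A$ and $A^*$ invariant are exactly the sums $\calD\oplus\calD^*$, where $\calD$ is a 1-derivation on $A$.

\begin{thm}[{\cite[Thm.~6.1]{CN}}]\label{thm:split}
The sum $\calD\oplus\calD^*$ is a Courant 1-derivation of $E=A\oplus A^*$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] $\calD$ is compatible with the pre-Lie algebroid $A$, $\;\varphi\in\Gamma_l(\wedge^3A^*)$, and $D^*\varphi=0$;
\item[(ii)] $\calD^*$ is compatible with the pre-Lie algebroid $A^*$, $\;\chi\in\Gamma_{l^*}(\wedge^3A)$, and $D\chi=0$.
\end{itemize}
Furthermore, $\calD\oplus\calD^*$ is Nijenhuis (resp.\ Dolbeault) exactly when $\calD$ is.
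\end{thm}

\begin{proof}
Equations (CN1) and (CN2) are additive in their one section. So by Prop.~\ref{prop:crit}, with $\calS_1=\Gamma(A)$ and $\calS_2=\Gamma(A^*)$, the four equations (CN1)--(CN4) hold on $E$ if and only if they hold for sections of $A$ and for sections of $A^*$.

Let $a,b\in\Gamma(A)$. Then (CN1) and (CN2) are (IM1) and (IM2). Since $A$ is invariant and isotropic, $C(a,b)=0$. By \eqref{eq:unmixed}, the $A$-components of (CN3) and (CN4) are then (IM3) and (IM4). Their $A^*$-components, evaluated on $c\in\Gamma(A)$, are
\begin{align*}
\varphi(a,b,lc)&=\varphi(a,lb,c),\\
\<D_X^*(\varphi(a,b,\cdot)),c\>&=\varphi(a,D_Xb,c)+\varphi(D_Xa,b,c).
\end{align*}
The first says that $\varphi\in\Gamma_l(\wedge^3A^*)$. By \eqref{eq:dual}, the second says that $(D_X^*\varphi)(c,a,b)=0$. Thus the equations for sections of $A$ are precisely (i). Exchanging the summands, those for sections of $A^*$ are precisely (ii).

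The final assertion is Lemma~\ref{lem:nij}.
\end{proof}

A \emph{Lie-Nijenhuis bialgebroid} \cite{Dru} is a Lie bialgebroid $(A,A^*)$ with a Nijenhuis 1-derivation $\calD$ on $A$ such that $\calD$ and $\calD^*$ satisfy (IM1)--(IM4). By \cite{LWX}, Lie bialgebroids correspond to Courant algebroids with a splitting into two Dirac structures, that is, with a lagrangian splitting for which $\varphi=0$ and $\chi=0$. Theorem~\ref{thm:split} therefore recovers the following.

\begin{cor}[\cite{CN}]
The assignment $(A,A^*,\calD)\mapsto(A\oplus A^*,\calD\oplus\calD^*)$ identifies Lie-Nijenhuis bialgebroids with Courant-Nijenhuis algebroids split into two invariant Dirac structures.
\end{cor}

\end{document}
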